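\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,sectsty,url}
\usepackage{palatino}

\def\mf#1{\mathfrak{#1}}
\def\mc#1{\mathcal{#1}}
\def\mb#1{\mathbb{#1}}
\def\tx#1{\mathrm{#1}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\ol#1{\overline{#1}}
\def\hat{\widehat}
\def\rw{\rightarrow}
\def\<{\langle}
\def\>{\rangle}
\def\LLC{\mathrm{LLC}}
\def\inv{\mathrm{inv}}
\def\Irr{\mathrm{Irr}}
\def\Ad{\mathrm{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\sectionfont{\center\sc\normalsize}
\subsectionfont{\bf\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\sc Rigid inner forms, isocrystals, and pure inner forms\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

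\begin{abstract}
We give a short proof of Kaletha's theorem that the two forms of the refined local Langlands conjecture over a $p$-adic field, based on isocrystals and on rigid inner forms, are equivalent. When the center of the group is enlarged by a suitable anisotropic torus, every inner twist becomes pure, and each of the two forms differs from the pure one by a character. No comparison of Galois gerbes is needed. Under the compatibility assumption already made in Kaletha's proof, we find in addition that both forms follow from Vogan's conjecture for pure inner forms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a $p$-adic field $F$ and let $\psi : G \rw G'$ be an inner twist. The refined local Langlands conjecture labels the members of each tempered $L$-packet of $G'(F)$ and predicts character identities in terms of these labels. Labels and identities are both normalized by lifting the cocycle $\psi^{-1}\sigma(\psi)$ from the adjoint group to a cocycle $x$ with values in $G$. We write $\LLC(\psi,x)$ for the resulting statement.

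Three kinds of lifts are in use. Vogan \cite{Vog93} takes for $x$ a cocycle of the Galois group. Such pure lifts often do not exist. Following Kottwitz one can take a basic isocrystal \cite{Kot85}, \cite[\S2.4]{Kal14}, which is always possible if the center of $G$ is connected. Kaletha's rigid lifts \cite{Kal16} exist without restriction. We write $\LLC_\tx{iso}$ and $\LLC_\tx{rig}$ for the assertions that $\LLC(\psi,x)$ holds for all $G$, all $\psi$, and all $x$ of the second, respectively third, kind.

The main theorem of \cite{Kal18} is that $\LLC_\tx{iso}$ and $\LLC_\tx{rig}$ are equivalent. In more detail, the validity of $\LLC(\psi,x)$ does not depend on $x$, and the case of groups with connected center implies the general case. The second assertion is subject to a compatibility of the correspondence with certain embeddings of groups, which is assumed in \cite[\S5.2]{Kal18}. The proof there has three parts. The first constructs a morphism between the Galois gerbes underlying the two kinds of lifts and computes its effect on dual groups. The second embeds $G$ into a group with connected center. The third compares two rigid lifts by means of a duality theorem for the cohomology of the rigid gerbe with finite coefficients. Dillery's extension to local function fields \cite{Dil23} has the same three parts. For a survey see \cite[\S6.3]{Tai25}.

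In this paper the first and third parts are replaced by a single short computation. We embed $Z=Z(G_\tx{der})$ into an \emph{anisotropic} torus $T$ such that $H^1(F,Z) \rw H^1(F,T)$ is injective, and form $G_\sharp=(G \times T)/Z$. The injectivity ensures that $G$ and $G_\sharp$ have the same endoscopy. Since $H^2(F,T)=0$, the twist $\psi$ has a pure lift $z$ with values in $G_\sharp$. A lift $x$ of either kind can then be written as $x=yz$, where $y$ is a cocycle in the center of $G_\sharp$. This center is a torus, so duality for tori turns $y$ into a character, and tensoring with that character converts the labels for $z$ into the labels for $x$. The argument does not distinguish between the two gerbes, and it uses only the formal properties of their duality pairings. We therefore do not construct the morphism of gerbes or the duality with finite coefficients, which remain of interest for other purposes.

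The same group $G_\sharp$ serves for the second part. Because $z$ is pure, we obtain more than the equivalence of \cite{Kal18}: Vogan's form of the conjecture, for groups with connected center, already implies $\LLC_\tx{rig}$. To our knowledge this implication is new. For depth-zero supercuspidal packets, the passage from pure to general inner twists was considered in \cite{KalApp}.

The idea of enlarging the center without losing classes in $H^1$ is Kottwitz's, and is developed in \cite[\S5.1]{Kal18} under the name of $z$-embedding. There the quotient torus is induced, so no class in $H^2$ of the center is lost either, and an inner twist without a pure lift does not acquire one. Our torus is chosen so that all these classes die. The restriction of packets from $G_\sharp$ to $G$ follows the pattern of \cite[\S5]{Kal18}. In particular, Lemmas \ref{lem:cent} and \ref{lem:tf} and Subsection \ref{sub:ext} adapt arguments given there, and we include their proofs. That compatibility with twisting by characters can be extracted from the character identities is a theme of Xu's paper \cite{Xu15}, which also studies endoscopy for two groups with the same derived group.

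Section \ref{sec:pure} constructs $G_\sharp$. Section \ref{sec:comp} recalls the statement $\LLC(\psi,x)$ and shows, with no additional assumption, that it is independent of $x$ (Theorem \ref{thm:indep}). Section \ref{sec:red} carries out the restriction from $G_\sharp$ to $G$ and proves the main result (Theorem \ref{thm:main}).

\section{Notation}

We denote by $F$ a finite extension of $\Q_p$, by $\Gamma$ and $W_F$ its Galois and Weil groups, and we put $L_F=W_F \times \tx{SL}_2(\C)$. Algebraic groups, other than dual groups, are defined over $F$. If $Z$ is a central subgroup of both $G$ and $T$, then $G \times^Z T$ is the quotient of $G \times T$ by the antidiagonal copy of $Z$. A parameter is an admissible homomorphism $\varphi : L_F \rw {^LG}$, and $S_\varphi$ is its centralizer in $\hat G$. We write $\Phi(G)$ for the set of $\hat G$-conjugacy classes of tempered parameters, and $\Pi(G')$ for the set of classes of irreducible tempered representations of $G'(F)$.

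We use two classical dualities. The first is Tate duality \cite[II.5.2, II.5.8]{Ser97}. If $A$ is a torus or a finite commutative group, then $H^1(F,A)$ and $H^1(\Gamma,X^*(A))$ are finite and functorially dual to each other. If $A$ is an anisotropic torus, then $H^2(F,A)=0$. The second is Langlands duality for a torus $A$ \cite[\S9]{Bor79}. It is a functorial isomorphism $a \mapsto \chi_a$ from $H^1(W_F,\hat A)$ to the group of continuous characters of $A(F)$, under which bounded cocycles correspond to unitary characters.

\section{Making an inner twist pure} \label{sec:pure}

In this section we construct the group $G_\sharp$ and relate its parameters to those of $G$.

\subsection{Construction}

\begin{pro} \label{pro:torus}
Every finite commutative group $Z$ over $F$ embeds into an anisotropic torus $T$ in such a way that $H^1(F,Z) \rw H^1(F,T)$ is injective.
\end{pro}
\begin{proof}
Put $A=X^*(Z)$. The group $Z^1(\Gamma,A)$ is finite, so the action on $A$ and all 1-cocycles factor through the Galois group $\Gamma_{E/F}$ of a finite extension. Replacing $E$ by a larger Galois extension whose degree over $E$ is divisible by $|A|$, we may assume that $\nu=\sum_{\sigma \in \Gamma_{E/F}}\sigma$ annihilates $A$. Let $I \subset \Z[\Gamma_{E/F}]$ be the augmentation ideal and let $J=\Z[\Gamma_{E/F}]/\Z\nu$. These are lattices without non-zero invariants.

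Each element of $A$ is the image of $1$ under an equivariant map $J \rw A$. Each $c \in Z^1(\Gamma,A)$ is the image of the cocycle $\sigma \mapsto \sigma-1$ under the equivariant map $I \rw A$ given by $\sigma-1 \mapsto c(\sigma)$. The sum of these finitely many maps is a surjection $X \rw A$ that is also surjective on $H^1$, and $X$ is a lattice with $X^\Gamma=0$. By Tate duality, the torus with $X^*(T)=X$ has the required properties.
\end{proof}

For $Z=\mu_2$ one can also take the product of the norm-one tori of the quadratic extensions $E/F$. The map on $H^1$ is then the injection of $F^\times/F^{\times 2}$ into $\prod_E F^\times/N_{E/F}(E^\times)$.

Let $G$ be a quasi-split connected reductive group and let $\psi : G \rw G'$ be an inner twist. From now on $Z=Z(G_\tx{der})$, viewed also as a subgroup of $G'$, and $T$ is a torus as in Proposition \ref{pro:torus}. We put
\[ G_\sharp=G \times^Z T,\qquad G'_\sharp=G' \times^Z T,\qquad C=T/Z=G_\sharp/G=G'_\sharp/G'. \]
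The group $G_\sharp$ is quasi-split, and $\psi \times \tx{id}$ induces an inner twist $\psi_\sharp : G_\sharp \rw G'_\sharp$.

\begin{lem} \label{lem:sharp}
The center $Z_\sharp$ of $G_\sharp$ is a torus, and $T(F) \rw C(F)$ is surjective. The cocycle $\psi^{-1}\sigma(\psi) \in Z^1(\Gamma,G_\tx{ad})$ lifts to an element $z \in Z^1(\Gamma,G_\sharp)$.
\end{lem}
\begin{proof}
The group $Z_\sharp$ is an extension of the torus $Z(G)/Z=G/G_\tx{der}$ by $T$. The second claim restates the injectivity of $H^1(F,Z) \rw H^1(F,T)$. The subgroup $G_\tx{der} \cdot T$ of $G_\sharp$ is a central extension of $G_\tx{ad}$ by $T$, so the obstruction to lifting a cocycle to it lies in $H^2(F,T)=0$.
\end{proof}

We fix such a cocycle $z$ for the rest of the paper.

\subsection{Parameters}

Let $M \subset M_1$ be quasi-split connected reductive groups with the same derived group, and put $Q=M_1/M$. Then ${^LM_1} \rw {^LM}$ is surjective and its kernel is the central torus $\hat Q$. By a theorem of Labesse \cite[Th\'eor\`eme 8.1]{Lab85}, every admissible homomorphism $W_F \rw {^LM}$ lifts to ${^LM_1}$.

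\begin{lem} \label{lem:lift}
Every tempered parameter $\varphi$ for $M$ lifts to a tempered parameter for $M_1$.
\end{lem}
\begin{proof}
The restriction of $\varphi$ to $\tx{SL}_2(\C)$ has a unique lift. By uniqueness it commutes with any lift of $\varphi|_{W_F}$, so $\varphi$ lifts to a parameter $\varphi_1$. Let $U=Z(M_1)^\circ$ and let $\omega$ be the character of $U(F)$ given by the image of $\varphi_1$ in ${^LU}$. The kernel of $\hat M_1 \rw \hat M \times \hat U$ is finite, so $\varphi_1$ is tempered if $\omega$ is unitary. The positive characters of $U(F)$ form the space $X^*(U)^\Gamma \otimes \R$, and $|\omega|$ is trivial on $Z(M)^\circ(F)$ because $\varphi$ is tempered. As $U/Z(M)^\circ \rw Q$ is an isogeny, $|\omega|$ is the pull-back of a character $\chi_a$ of $Q(F)$. Then $a^{-1}\varphi_1$ is a tempered lift.
\end{proof}

\begin{lem} \label{lem:cent}
Let $\varphi_\sharp$ be a parameter for $G_\sharp$ and let $\varphi$ be its image in ${^LG}$.
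\begin{enumerate}
\item If $a \in Z^1(W_F,\hat C)$ and $a\varphi_\sharp$ is conjugate to $\varphi_\sharp$, then $a$ is a coboundary.
\item The map $S_{\varphi_\sharp} \rw S_\varphi$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, apply the map ${^LG_\sharp} \rw {^LT}$ dual to the central inclusion of $T$. We find that $a$ becomes a coboundary in $\hat T$. Thus $\chi_a$ is trivial on the image of $T(F)$, which is all of $C(F)$.

For the second, let $g \in \hat G_\sharp$ lift $s \in S_\varphi$. Then $\Ad(g)\varphi_\sharp$ lifts $\varphi$, so it has the form $a\varphi_\sharp$. By the first claim it equals $\Ad(c)\varphi_\sharp$ for some $c \in \hat C$, and $c^{-1}g \in S_{\varphi_\sharp}$ lifts $s$.
\end{proof}

\section{Changing the lift of an inner twist} \label{sec:comp}

We first state the conjecture in a form that covers all kinds of lifts at once. We then compare an arbitrary lift with $z$.

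\subsection{Review of $\LLC(\psi,x)$} \label{sub:review}

The definitions below are those of \cite[\S4.1]{Kal18} in uniform notation. Let $\mc{E}$ be Kottwitz's extension of $\Gamma$ by the pro-torus $\mb{D}$ \cite{Kot97}, \cite{Kot14}, and let $W$ be Kaletha's extension of $\Gamma$ by the pro-finite group $u$ \cite[\S3]{Kal16}. For a connected reductive group $M$ we consider continuous 1-cocycles with values in $M(\ol{F})$ of two kinds.
\begin{itemize}
\item An \emph{isocrystal} cocycle is defined on $\mc{E}$ and restricts to an algebraic homomorphism $\mb{D} \rw Z(M)$. The classes of these form $B(M)_\tx{bas}$. For this kind we put $N=1$.
\item A \emph{rigid} cocycle is defined on $W$ and restricts to an algebraic homomorphism from $u$ to a finite central subgroup $N$. The classes of these form $H^1(u \rw W,N \rw M)$.
\end{itemize}
A cocycle of $\Gamma$ is called \emph{pure}. By inflation it is of both kinds.

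Write $\bar M=M/N$ and let $Z(\hat{\bar M})^+$ be the preimage of $Z(\hat M)^\Gamma$ under $\hat{\bar M} \rw \hat M$. For a torus $S$ we shorten this to $[\hat{\bar S}]^+$. The properties of the duality pairings that we need are the following. See \cite[\S2, \S5]{Kot85} and \cite[\S4, \S8]{Kot97} for the first kind, and \cite[\S4, Corollary 5.4]{Kal16} for the second.

\begin{fct} \label{fct:pair}
The class of a cocycle $x$ of either kind determines an algebraic character $\<x,-\>$ of $Z(\hat{\bar M})^+$. In the rigid case it is trivial on the identity component.
\begin{enumerate}
\item For tori, $\<x,-\>$ is multiplicative in $x$ and functorial in the pair $N \subset M$.
\item If $x$ takes values in a maximal torus $S \subset M$, then its character for $M$ is the restriction of its character for $S$.
\item If $x$ is pure, then $\<x,-\>$ is the pull-back of the character of $\pi_0(Z(\hat M)^\Gamma)$ given by the pairing of Tate--Nakayama and Kottwitz.
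\end{enumerate}
\end{fct}

A \emph{lift} of $\psi$ is a cocycle $x$ in $G$, of either kind, whose image in $G_\tx{ad}$ is $\psi^{-1}\sigma(\psi)$. A rigid lift always exists \cite[Corollary 3.8]{Kal16}. Fix a lift $x$ and a Whittaker datum $\mf{w}$ for $G$.

Let $\varphi$ be a tempered parameter. Let $S_\varphi^+$ be the preimage of $S_\varphi$ in $\hat{\bar G}$, and let $R_\varphi$ be the identity component of the group of fixed points of $\Ad \circ \varphi$ in $\hat G_\tx{sc}$. We define $\Irr(\varphi,x)$ to be the set of irreducible algebraic representations of $S_\varphi^+$ on which $R_\varphi$ acts trivially and $Z(\hat{\bar G})^+$ acts by $\<x,-\>$. In the isocrystal case this is the set $\Irr(S_\varphi^\natural,[x])$ of \cite{Kal18}. In the rigid case it is $\Irr(\pi_0(S_\varphi^+),[x])$, because the identity component of $S_\varphi^+$ is generated by that of $Z(\hat{\bar G})^+$ and the image of $R_\varphi$.

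Let $\dot s \in S_\varphi^+$ be semi-simple, with image $s \in S_\varphi$. The groups $\hat H=\tx{Cent}(s,\hat G)^\circ$ and $\mc{H}=\hat H \cdot \varphi(W_F)$ determine a quasi-split endoscopic group $H$. A $z$-pair $(H_1,\xi_1)$ consists of a $z$-extension $H_1 \rw H$ (a central extension by an induced torus, with $H_{1,\tx{der}}$ simply connected) and an $L$-embedding $\xi_1 : \mc{H} \rw {^LH_1}$ that extends $\hat H \rw \hat H_1$ and makes $\xi_1 \circ \varphi$ tempered.

For a strongly regular semi-simple $\delta' \in G'(F)$, Steinberg's theorem provides $\delta \in G(F)$ and $g \in G(\ol{F})$ with $\delta'=\psi(g\delta g^{-1})$. The cocycle
\[ \inv[x] : w \mapsto g^{-1}x(w)w(g) \]
takes values in the centralizer $S$ of $\delta$. Suppose that $\gamma \in H(F)$ is related to $\delta$. The admissible isomorphism of centralizers that sends $\gamma$ to $\delta$ identifies $\hat S$ with a maximal torus of $\hat H$, on which each $w \in W_F$ acts through an element of $\hat H\varphi(w)$. It identifies $\hat{\bar S}$ with the preimage of this torus in $\hat{\bar G}$, and so turns $\dot s$ into an element $\dot s_\gamma \in [\hat{\bar S}]^+$.

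The conjecture also involves the stable characters of quasi-split groups. We regard these as given: for every quasi-split $M$ and every $\varphi \in \Phi(M)$ we have a stably invariant function $S\Theta_\varphi$ on the strongly regular elements of $M(F)$. For a preimage $\gamma_1 \in H_1(F)$ of $\gamma$, put
\[ D(\gamma_1,\delta)=\Delta'_\mf{w}(\gamma_1,\delta)\,\Delta_{IV}(\gamma,\delta)^{-2}\,S\Theta_{\xi_1 \circ \varphi}(\gamma_1), \]
where $\Delta'_\mf{w}$ is the transfer factor of the quasi-split group $G$ normalized as in \cite[(5.5.2)]{KS12}. This quantity does not involve $x$.

\begin{dfn} \label{dfn:llc}
The statement $\LLC(\psi,x)$ is that $\Pi(G')$ is a disjoint union of possibly empty sets $\Pi_\varphi(G')$, indexed by $\Phi(G)$, and that there are bijections $\pi \mapsto \rho_\pi$ from $\Pi_\varphi(G')$ to $\Irr(\varphi,x)$ such that
\begin{equation} \label{eq:char}
e(G')\sum_{\pi \in \Pi_\varphi(G')} \tx{tr}\,\rho_\pi(\dot s)\,\Theta_\pi(\delta') = \sum_\gamma \<\inv[x],\dot s_\gamma\>\,D(\gamma_1,\delta)
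\end{equation}
for all choices of $\dot s$, $(H_1,\xi_1)$, $\delta'$, $\delta$, and preimages $\gamma_1$. Here $e(G')$ is the Kottwitz sign, $\Theta_\pi$ is the character of $\pi$, and $\gamma$ runs over the stable classes in $H(F)$ related to $\delta$.
\end{dfn}

By the Weyl integration formula, \eqref{eq:char} is the pointwise form of the usual identity for matching functions. By functoriality of the pairings, nothing changes in the rigid case if $N$ is enlarged, or if one passes to the limit over $N$ as in \cite{Kal18}. For pure $x$ both kinds give the same statement. Note finally that \eqref{eq:char}, applied to the group $H_1$ with trivial $\psi$, $x$, $\dot s$ and $z$-pair, says that $S\Theta_{\xi_1 \circ \varphi}=\sum_\pi \dim(\rho_\pi)\Theta_\pi$. The given functions are thus forced to be the usual stable characters.

\subsection{Comparison}

For each tempered parameter $\varphi$ fix a tempered lift $\varphi_\sharp$ to ${^LG_\sharp}$, using Lemma \ref{lem:lift}. Let $s_\sharp \in S_{\varphi_\sharp}$ be semi-simple, with image $s \in S_\varphi$, and keep the notation above. The group $\hat H_\sharp=\tx{Cent}(s_\sharp,\hat G_\sharp)^\circ$ is the preimage of $\hat H$, since both are connected, share a maximal torus, and have the same roots. Put $S_\sharp=S \cdot T$. An element $\gamma$ related to $\delta$ identifies $\hat S_\sharp$ with the preimage of $\hat S$ in $\hat H_\sharp$, and $w \in W_F$ acts on it through an element of $\hat H_\sharp\varphi_\sharp(w)$. Hence $s_\sharp$ becomes an element $s_{\sharp,\gamma} \in \hat S_\sharp^\Gamma$. It can be paired with the cocycle $\inv[z] : \sigma \mapsto g^{-1}z(\sigma)\sigma(g)$, which takes values in $S_\sharp$.

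Let $\LLC^\sharp(\psi)$ be the statement obtained from Definition \ref{dfn:llc} by replacing $\Irr(\varphi,x)$ with $\Irr(\varphi_\sharp,z)$, and \eqref{eq:char} with
\begin{equation} \label{eq:charsharp}
e(G')\sum_{\pi \in \Pi_\varphi(G')} \tx{tr}\,\rho_\pi(s_\sharp)\,\Theta_\pi(\delta') = \sum_\gamma \<\inv[z],s_{\sharp,\gamma}\>\,D(\gamma_1,\delta).
\end{equation}
This is still a statement about the representations of $G'(F)$ and the endoscopic groups of $G$, but $x$ does not occur in it.

\begin{thm} \label{thm:indep}
For every lift $x$ of $\psi$, the statements $\LLC(\psi,x)$ and $\LLC^\sharp(\psi)$ are equivalent, with the same packets. Consequently $\LLC(\psi,x_1)$ and $\LLC(\psi,x_2)$ are equivalent for any two lifts, whether or not they are of the same kind.
\end{thm}
\begin{proof}
Fix $\varphi$ and let $\Sigma$ be the preimage of $S_{\varphi_\sharp}$ in the dual group $\hat{\bar G}_\sharp$ of $G_\sharp/N$. The surjections $\hat{\bar G}_\sharp \rw \hat{\bar G}$ and $\hat G_\sharp \rw \hat G$ have the same kernel $\hat C$, so
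\[ \Sigma = S_\varphi^+ \times_{S_\varphi} S_{\varphi_\sharp}. \]
We write its elements as $t=(\dot s,s_\sharp)$. Both projections are surjective, the first by Lemma \ref{lem:cent}, and $\dot s$ is semi-simple if and only if $s_\sharp$ is.

The cocycles $x$ and $z$ have the same image in $G_\tx{ad}$. Hence $x=yz$, where $y$ is a cocycle of the same kind as $x$ with values in the torus $Z_\sharp$. Let $q : \hat{\bar G}_\sharp \rw \hat{\bar Z}_\sharp$ be dual to the central inclusion $Z_\sharp/N \rw G_\sharp/N$. An element of $\hat G_\sharp$ that commutes with $\varphi_\sharp$ has $\Gamma$-fixed image in $\hat Z_\sharp$, so $q(\Sigma) \subset [\hat{\bar Z}_\sharp]^+$. Therefore
\[ \eta(t)=\<y,q(t)\> \]
is an algebraic character of $\Sigma$. It is trivial on $R_\varphi=R_{\varphi_\sharp}$, because $q$ is trivial on the derived group.

Let $t$ be semi-simple and let $\gamma$ be related to $\delta$. As before, $t$ becomes an element $t_\gamma \in [\hat{\bar S}_\sharp]^+$. Its images in $\hat{\bar S}$, $\hat S_\sharp$, and $\hat{\bar Z}_\sharp$ are $\dot s_\gamma$, $s_{\sharp,\gamma}$, and $q(t)$. Since $y$ is central, we have $\inv[x]=y \cdot \inv[z]$ as cocycles in $S_\sharp$. Pairing this equation with $t_\gamma$ and using parts 1 and 3 of Fact \ref{fct:pair}, we obtain
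\begin{equation} \label{eq:key}
\<\inv[x],\dot s_\gamma\> = \eta(t)\,\<\inv[z],s_{\sharp,\gamma}\>.
\end{equation}

Let $\Sigma_0 \subset \Sigma$ be the preimage of $Z(\hat G)^\Gamma$. It is also the preimage of $Z(\hat{\bar G})^+$ and of $Z(\hat G_\sharp)^\Gamma$, and contains the kernels of both projections. Pull-back thus identifies $\Irr(\varphi,x)$ with the set of irreducible algebraic representations of $\Sigma$ on which $R_\varphi$ acts trivially and $t \in \Sigma_0$ acts by $\<x,\dot s\>$. It identifies $\Irr(\varphi_\sharp,z)$ with the analogous set for $\<z,s_\sharp\>$. For $t \in \Sigma_0$ we have $H=G$, and we may apply \eqref{eq:key} with any $\delta'$ and with $\gamma=\delta$. Since $\inv[x]$ and $\inv[z]$ are cohomologous to $x$ and $z$ in $G$ and $G_\sharp$, part 2 of Fact \ref{fct:pair} gives $\<x,\dot s\>=\eta(t)\<z,s_\sharp\>$. It follows that
\[ \Irr(\varphi_\sharp,z) \rw \Irr(\varphi,x),\qquad \rho \mapsto \eta \otimes \rho \]
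is a bijection. When the labels are matched by it, the left side of \eqref{eq:char} is $\eta(t)$ times the left side of \eqref{eq:charsharp}. By \eqref{eq:key} the same holds for the right sides.
\end{proof}

The proof makes the change of normalization explicit. If $\eta_1$ and $\eta_2$ are the characters attached to $x_1$ and $x_2$, then after pull-back to a common $\Sigma$ the labels for $x_2$ are those for $x_1$ tensored with $\eta_2\eta_1^{-1}$. For two lifts of the same kind this character is $t \mapsto \<x_2x_1^{-1},q(t)\>$.

\section{Reducing to the case of pure inner twists} \label{sec:red}

It remains to deduce $\LLC^\sharp(\psi)$ from the statement $\LLC(\psi_\sharp,z)$ for the larger group. For this the stable characters of different quasi-split groups must be related to each other.

\subsection{Statement of the result}

An inclusion $M \subset M_1$ of connected reductive groups with the same derived group is a \emph{pseudo-$z$-embedding} if the torus $Q=M_1/M$ satisfies $H^1(F,Q)=0$ and $Z(M_1)(F) \rw Q(F)$ is surjective. By the cohomology sequence of $Z(M) \rw Z(M_1) \rw Q$, this agrees with the definition in \cite[\S5.1]{Kal18}. The compatibility we need is the following.
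\begin{itemize}
\item[(R)] If $M \subset M_1$ is a pseudo-$z$-embedding of quasi-split groups and $\varphi_1 \in \Phi(M_1)$ has image $\varphi \in \Phi(M)$, then $S\Theta_{\varphi_1}$ restricts to $S\Theta_\varphi$.
\end{itemize}
In \cite[\S5.2]{Kal18} the corresponding compatibility of packets and labels is assumed for groups with connected center, and restriction is taken as the definition for the other groups. Subsection \ref{sub:ext} checks that (R) holds in that situation, so we assume nothing further.

\begin{thm} \label{thm:main}
Each of the following statements implies the next. If \textup{(R)} holds, they are all equivalent.
\begin{enumerate}
\item $\LLC_\tx{rig}$.
\item $\LLC_\tx{iso}$.
\item $\LLC(\psi,x)$ holds whenever $G$ has connected center and $x$ is pure.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:indep}, the third statement holds as soon as $\LLC(\psi,x)$ is known for one lift, of either kind, of each inner twist of each group with connected center. This is the form in which the hypothesis appears in \cite{Kal18}.

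\subsection{Endoscopy}

Let $s_\sharp \in S_{\varphi_\sharp}$ be semi-simple, with image $s \in S_\varphi$. We have seen that $\hat H_\sharp$ is the preimage of $\hat H$, so $\mc{H}_\sharp=\hat H_\sharp \cdot \varphi_\sharp(W_F)$ is the preimage of $\mc{H}$. The corresponding endoscopic group of $G_\sharp$ is $H_\sharp=H \times^Z T$, formed with the canonical inclusion $Z(G) \rw Z(H)$. Indeed, the operation $\times^Z T$ replaces the common character lattice $X$ of $G$ and $H$ by $X \times_{X^*(Z)} X^*(T)$. It changes neither the roots nor the Weyl group elements by which the two Galois actions differ.

The inclusion $H \subset H_\sharp$ need not be a pseudo-$z$-embedding, as $H^1(F,C)$ may be non-zero. This can be corrected when choosing the $z$-extension.

\begin{lem} \label{lem:t1}
Let $Z_1$ be a group of multiplicative type that is an extension of $Z$ by an induced torus. There are a torus $T_1 \supset Z_1$ and a surjection $T_1 \rw T$ that extends $Z_1 \rw Z$ and whose kernel is an induced torus, such that $C_1=T_1/Z_1$ satisfies $H^1(F,C_1)=0$ and $T_1(F) \rw C_1(F)$ is surjective.
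\end{lem}
\begin{proof}
Embed $Z_1$ into an induced torus $P$, hence diagonally into $T \times P$, and put $C_0=(T \times P)/Z_1$. A set of $r$ generators of $H^1(\Gamma,X^*(C_0))$ defines an extension $0 \rw X^*(C_0) \rw X \rw \Z^r \rw 0$ whose connecting map is surjective. As $H^1(\Gamma,\Z)=0$, we have $H^1(\Gamma,X)=0$. The torus $C_1$ with $X^*(C_1)=X$ then has $H^1(F,C_1)=0$.

Let $T_1$ be the fiber product of $T \times P$ and $C_1$ over $C_0$. It is an extension of $T \times P$ by $\mb{G}_m^r$, hence a torus, and also an extension of $C_1$ by $Z_1$. The kernel of $T_1 \rw T$ is an extension of $P$ by $\mb{G}_m^r$. This extension splits because $H^1(\Gamma,X^*(P))=0$, so the kernel is induced. Finally, the composition $H^1(F,Z_1) \rw H^1(F,Z) \rw H^1(F,T)$ is injective, by Hilbert 90 and the choice of $T$. It factors through $H^1(F,T_1)$, so $T_1(F) \rw C_1(F)$ is surjective.
\end{proof}

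\begin{lem} \label{lem:zpair}
For every $z$-pair $(H_1,\xi_1)$ for $(s,\varphi)$ there are a $z$-pair $(H_{1\sharp},\xi_{1\sharp})$ for $(s_\sharp,\varphi_\sharp)$ and a pseudo-$z$-embedding $H_1 \subset H_{1\sharp}$ lying over $H \subset H_\sharp$, such that $\xi_{1\sharp}$ lifts $\xi_1$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:t1} to the preimage $Z_1$ of $Z$ in $H_1$, and put $H_{1\sharp}=H_1 \times^{Z_1} T_1$. This group has the same derived group as $H_1$ and maps onto $H_\sharp$ with kernel $\ker(T_1 \rw T)$, so it is a $z$-extension. The inclusion of $H_1$ is a pseudo-$z$-embedding with quotient $C_1$.

Lemma \ref{lem:lift} gives a tempered lift $\varphi_{1\sharp} : L_F \rw {^LH_{1\sharp}}$ of $\xi_1 \circ \varphi$. For $w \in W_F$, conjugation by $\varphi_\sharp(w)$ and by $\varphi_{1\sharp}(w)$ give two automorphisms of $\hat H_\sharp$. They lie in the same outer class and both induce $\Ad(\varphi(w))$ on the adjoint group, so they are equal. Therefore $h\varphi_\sharp(w) \mapsto h\varphi_{1\sharp}(w)$, for $h \in \hat H_\sharp$, is an $L$-embedding $\xi_{1\sharp} : \mc{H}_\sharp \rw {^LH_{1\sharp}}$. By construction it lifts $\xi_1$ and makes $\xi_{1\sharp} \circ \varphi_\sharp$ tempered.
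\end{proof}

We use $\mf{w}$ as a Whittaker datum for $G_\sharp$ as well.

\begin{lem} \label{lem:tf}
For these $z$-pairs, the factors $\Delta'_\mf{w}$ of $G$ and of $G_\sharp$ agree on related pairs $(\gamma_1,\delta) \in H_1(F) \times G(F)$, and so do the factors $\Delta_{IV}$.
\end{lem}
\begin{proof}
We use the admissible isomorphism that sends $\gamma$ to $\delta$, and for both groups the same pinning, additive character, $a$-data and $\chi$-data. Then $\Delta'_\mf{w}=\epsilon\,\Delta_I^{-1}\Delta_{II}\Delta_{III_2}\Delta_{IV}$, with terms defined in \cite[\S3]{LS87} and \cite[\S4, \S5.3]{KS99}.

The term $\epsilon$ is the root number of the difference of the complexified character lattices of the minimal Levi subgroups of $G$ and $H$. Passing to $G_\sharp$ adds $X^*(C) \otimes \C$ to both and leaves the difference unchanged. The term $\Delta_I$ pairs a class in $H^1(F,S_\tx{sc})$, constructed in $G_\tx{sc}$, with the image of $s$ in the adjoint group of $\hat G$. Neither of these changes. The terms $\Delta_{II}$ and $\Delta_{IV}$ involve only the chosen data and the values of the roots on $\delta$.

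For $\Delta_{III_2}$, let $S_1 \subset H_1$ be the centralizer of $\gamma_1$. The $\chi$-data give $L$-embeddings $j : {^LS} \rw \mc{H} \subset {^LG}$ and $j_1 : {^LS_1} \rw {^LH_1}$. We have $\Delta_{III_2}=\chi_b(\gamma_1)$, where $b \in Z^1(W_F,\hat S_1)$ is defined by
\begin{equation} \label{eq:b}
j_1(w)=b(w)\,\xi_1(j(w)),\qquad w \in W_F.
\end{equation}
The formulas for $j(w)$ and $j_1(w)$ in \cite[\S2.6]{LS87} are products of values of coroots and of Weyl group representatives defined by a pinning. Hence the embeddings for $G_\sharp$ and $H_{1\sharp}$ lift $j$ and $j_1$. As $\xi_{1\sharp}$ lifts $\xi_1$, the cocycle $b_\sharp$ for $G_\sharp$ lifts $b$, and so $\chi_{b_\sharp}$ restricts to $\chi_b$ on $S_1(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since rigid lifts always exist, Theorem \ref{thm:indep} shows that the first statement implies the second. The third is a special case of the second. Now assume (R) and the third statement, and let $\psi$ be any inner twist. By Lemma \ref{lem:sharp} we know $\LLC(\psi_\sharp,z)$, and by Theorem \ref{thm:indep} it suffices to prove $\LLC^\sharp(\psi)$.

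Let $\mc{X}=H^1(W_F,\hat C)$ be the character group of the compact group $C(F)=T(F)/Z(F)$. By Lemma \ref{lem:sharp} we have $G'_\sharp(F)=(G'(F) \times T(F))/Z(F)$. The irreducible representations of this group are the products $\pi \boxtimes \omega$, where $\pi$ is irreducible and $\omega$ is a character of $T(F)$ that agrees on $Z(F)$ with the central character of $\pi$. The character of $\pi \boxtimes \omega$ restricts to $\Theta_\pi$. As $T(F)$ is compact, $\pi \boxtimes \omega$ is tempered if and only if $\pi$ is. Thus $\mc{X}$ acts freely on $\Pi(G'_\sharp)$, and restriction identifies the quotient with $\Pi(G')$. By Lemmas \ref{lem:lift} and \ref{lem:cent}, $\mc{X}$ also acts freely on $\Phi(G_\sharp)$, with quotient $\Phi(G)$.

We claim that the map $\Pi(G'_\sharp) \rw \Phi(G_\sharp)$ whose fibers are the packets is $\mc{X}$-equivariant. Let $G_1 \rw G_\sharp$ be a $z$-extension, let $\iota : {^LG_\sharp} \rw {^LG_1}$ be the natural embedding, and let $a \in Z^1(W_F,\hat C)$. Consider the identity \eqref{eq:char} for $G'_\sharp$ at $s_\sharp=1$, once for $a\varphi_\sharp$ with the $z$-pair $(G_1,\iota)$ and once for $\varphi_\sharp$ with the $z$-pair $(G_1,a\iota)$. The parameter for $G_1$ is the same in both cases. By \eqref{eq:b} the transfer factors are $1$ and $\chi_a(\delta)^{-1}$. Since $\delta$ and $\delta'$ have the same image in $C(F)$, we get
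\[ \sum_{\pi \in \Pi_{a\varphi_\sharp}(G'_\sharp)} \dim(\rho_\pi)\,\Theta_\pi = \chi_a \sum_{\pi \in \Pi_{\varphi_\sharp}(G'_\sharp)} \dim(\rho_\pi)\,\Theta_\pi. \]
Linear independence of characters gives $\Pi_{a\varphi_\sharp}(G'_\sharp)=\chi_a \otimes \Pi_{\varphi_\sharp}(G'_\sharp)$, as claimed.

Dividing by $\mc{X}$ we obtain a map $\Pi(G') \rw \Phi(G)$, and we let $\Pi_\varphi(G')$ be its fiber over $\varphi$. Both actions being free, restriction is a bijection $\Pi_{\varphi_\sharp}(G'_\sharp) \rw \Pi_\varphi(G')$. We use it to label $\Pi_\varphi(G')$ by $\Irr(\varphi_\sharp,z)$.

To prove \eqref{eq:charsharp} for given $s_\sharp$ and $(H_1,\xi_1)$, take the $z$-pair of Lemma \ref{lem:zpair} and evaluate the identity \eqref{eq:char} for $G'_\sharp$ at $\delta' \in G'(F)$. Its left side is that of \eqref{eq:charsharp}, because the Kottwitz sign depends only on the adjoint group. An element of $H_\sharp(F)$ related to $\delta$ has the same image in $C$ as $\delta$, so it lies in $H(F)$. As $H_\sharp=H \cdot T$ with $T$ central, the two right sides are therefore sums over the same stable classes. Their terms agree by Lemma \ref{lem:tf} and by (R) applied to $H_1 \subset H_{1\sharp}$. \qed

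\subsection{Stable characters of groups with disconnected center} \label{sub:ext}

Suppose, as in \cite[\S5.2]{Kal18}, that the functions $S\Theta_\varphi$ are given only for groups with connected center and that (R) holds among these groups. We check that they extend to all quasi-split groups so that (R) holds.

Let $\varphi$ be a tempered parameter for $G$. Lemma \ref{lem:t1} with $Z_1=Z$ gives a pseudo-$z$-embedding of $G$ into $G \times^Z T_1$, which has connected center. Choose any pseudo-$z$-embedding $G \subset G_1$ with $Z(G_1)$ connected and any tempered lift $\varphi_1$ of $\varphi$, and define $S\Theta_\varphi$ to be the restriction of $S\Theta_{\varphi_1}$. If $(G_2,\varphi_2)$ is a second choice, form
\[ G_3=G_1 \times^{Z(G)} Z(G_2)=G_2 \times^{Z(G)} Z(G_1). \]
Its center is connected. The inclusions of $G_1$ and $G_2$ have quotients $G_2/G$ and $G_1/G$ and are pseudo-$z$-embeddings. Moreover ${^LG_3}$ is the fiber product of ${^LG_1}$ and ${^LG_2}$ over ${^LG}$, so $\varphi_3=(\varphi_1,\varphi_2)$ is a tempered parameter for $G_3$. Both candidates for $S\Theta_\varphi$ are restrictions of $S\Theta_{\varphi_3}$, and hence they are equal. Since a composition of pseudo-$z$-embeddings is again one, the extended family satisfies (R).

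\end{document}
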